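\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\def\ZZ{\mathbb{Z}}
\def\vp{\varphi}
\def\ep{\varepsilon}
\def\aut{\operatorname{aut}}
\def\map{\operatorname{map}}
\def\Hom{\operatorname{Hom}}

\title[Self equivalences of linear spheres: a short proof]
{A short proof of Libman's boundedness theorem for the self equivalences
of linear spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a representation of a finite group $G$ and let $k\geq 1$.
Libman proved that the order of $\pi_k\aut_G(S(V)^{*n})$ stays bounded as
$n\to\infty$.
We give a short proof, based on the fact that the top cellular cochain groups
of a fixed sphere are the beginning of a free resolution over the Weyl group.
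The resulting bound is explicit, depends only on $G$ and $k$, and holds for
all $n\geq k+3$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and a $G$-space $X$, the $G$-homotopy equivalences
$X\to X$ form a space $\aut_G(X)$, which we base at the identity.
Fix $k\geq 1$.
If $G$ is trivial and $X=S^N$ with $N\geq k+2$, then Freudenthal's theorem
identifies the $k$th homotopy group of this space with the stable stem
$\pi_k^S$, and this group is finite by a theorem of Serre \cite{Serre}.

For general $G$ one takes the unit sphere $S(V)$ of a representation and
forms its iterated joins $S(V)^{*n}\cong S(V^{\oplus n})$.
The groups $\pi_k\aut_G(S(V)^{*n})$ were first understood in special cases:
for cyclic groups by Schultz \cite{Schultz}, for free actions by Becker and
Schultz \cite{BS}, and for actions with a fixed point through the work of
Hauschild \cite{Hauschild}.
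For complex $V$, Klaus \cite[Proposition 2.5]{Klaus} and \"Unl\"u and
Yal\c{c}\i n \cite[Theorem 3.1]{UY} showed that they are finite when $n$ is
large.
Libman \cite[Theorem 1.2]{Lib16} then proved that they are
\emph{essentially bounded}, that is, a single constant bounds their orders
for all large $n$.
In a later paper \cite{Lib19} he showed by a different method, which also
covers real $V$, that they stabilize, and he identified the stable groups.

\begin{defn}\label{def b}
For a finite group $W$, acting trivially on the stable stems, put
\[
b_k(W)=\prod_{i=0}^{k}\,\bigl|H_i(W;\pi^S_{k-i})\bigr| .
\]
\end{defn}

This number is finite.
For $i<k$ the coefficient group is finite, and $H_k(W;\ZZ)$ is finitely
generated and annihilated by $|W|$.

Our aim is a short proof of the theorem of \cite{Lib16}, in the following
explicit form.
The proof is completed in Section \ref{sec main}.

\begin{thm}\label{thm main}
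Let $G$ be a finite group, $V$ a finite dimensional real or complex
representation of $G$, and $k\geq 1$.
For every $n\geq k+3$,
\[
\bigl|\pi_k\aut_G(S(V)^{*n})\bigr| \ \leq\ \prod_{(K)} b_k(N_GK/K),
\]
where $(K)$ runs through the conjugacy classes of subgroups of $G$.
In particular these groups are essentially bounded.
\end{thm}

\begin{cor}
The same number bounds the order of $\varinjlim_n\pi_k\aut_G(S(V)^{*n})$.
\end{cor}

The outline of the argument comes from Klaus's proof of finiteness
\cite[\S 2]{Klaus}.
There too one filters by orbit type, counts difference cocycles, and uses
that the singular set misses the top cells.
The cohomology groups which arise are shown there to be finite, with no
control on their orders.
Libman identified such groups with the homology of the Weyl group by means of
an equivariant Lefschetz duality \cite[proof of Lemma 5.1]{Lib16}.
In Lemma \ref{lem key} we read this identification directly from the cellular
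cochain complex, adapting the classical construction of a resolution from a
free action on a sphere \cite[I.6]{Brown}.
Since we work relative to the singular set throughout, no other cohomology
group has to be estimated.
This removes the regular neighbourhoods, the duality theorem, the homological
algebra over the orbit category and all the spectral sequences of
\cite{Lib16}.
We use no equivariant suspension or splitting theorem, and we neither use nor
reprove the stabilization theorem of \cite{Lib19}.

\section{Free pairs and obstruction theory}\label{sec obstruction}

Let $W$ be a finite group.
By a \emph{$W$-complex} we mean a finite $W$-CW complex.
Thus $W$ permutes the cells, and an element which preserves a cell fixes it
pointwise.
We set $\dim\emptyset=-1$.

\begin{defn}
A \emph{free pair} $(Z,B)$ consists of a $W$-complex $Z$ and an invariant
subcomplex $B$ such that $W$ acts freely on $Z\setminus B$.
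Its cellular chain groups $C_q(Z,B)$ are finitely generated free
$\ZZ W$-modules.
For a $\ZZ W$-module $M$ we write $H^*_W(Z,B;M)$ for the cohomology of
$\Hom_{\ZZ W}(C_*(Z,B),M)$.
\end{defn}

Let $(Z,B)$ be a free pair and let $Z_q$ be the union of $B$ and the
$q$-skeleton of $Z$.
Let $Y$ be a simply connected $W$-space, so that $\pi_qY$ needs no basepoint
and is a $\ZZ W$-module.
If $q\geq 2$, two $W$-maps $f,g\colon Z\to Y$ which agree on $Z_{q-1}$ have a
difference cochain
\[
d(f,g)\in\Hom_{\ZZ W}(C_q(Z,B),\pi_qY).
\]
Its value on a $q$-cell is the class of the map $S^q\to Y$ given by $f$ on
one hemisphere and by $g$ on the other.
We need three standard facts \cite[II.3]{tD}.
\begin{enumerate}
\item $d(f,g)$ is a cocycle, because $f$ and $g$ are defined on all of $Z$.
\item $d(f,h)=d(f,g)+d(g,h)$ whenever $f,g,h$ agree on $Z_{q-1}$.
\item If $d(f,g)$ represents zero in $H^q_W(Z,B;\pi_qY)$, then $f|_{Z_q}$ and
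$g|_{Z_q}$ are $W$-homotopic rel $B$.
\end{enumerate}

\begin{lem}\label{lem count}
Up to $W$-homotopy rel $B$, a $W$-map $B\to Y$ has at most
$\prod_{q\geq 2}|H^q_W(Z,B;\pi_qY)|$ equivariant extensions to $Z$.
\end{lem}

\begin{proof}
Put two extensions in the same \emph{$q$-class} if their restrictions to
$Z_q$ are $W$-homotopic rel $B$.
There is at most one $1$-class, because $Y$ is simply connected and the cells
outside $B$ are permuted freely.
As $Z_q=Z$ for large $q$, it suffices to show for $q\geq 2$ that a
$(q-1)$-class contains at most $|H^q_W(Z,B;\pi_qY)|$ different $q$-classes.

Fix a map $f$ in the given $(q-1)$-class.
By the equivariant homotopy extension property, each $q$-class inside it has
a representative $g$ which equals $f$ on $Z_{q-1}$.
Choose one, and assign to the $q$-class the cohomology class of $d(f,g)$,
using (1).
If representatives $g$ and $h$ give the same cohomology class, then $d(g,h)$
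is a coboundary by (2), so $g$ and $h$ lie in the same $q$-class by (3).
The assignment is therefore injective.
\end{proof}

\section{The key lemma}\label{sec key}

In this section $k\geq 1$, and $(Y,A)$ is a free pair for $W$ which
satisfies, with $N=\dim Y$,
\begin{equation}\label{eq gap}
Y\simeq S^N \qquad\text{and}\qquad N-\dim A\geq k+3 .
\end{equation}
The homotopy equivalence is not required to be equivariant.
Note that $N\geq k+2$.

\begin{lem}\label{lem key}
For all $0\leq i,j\leq k$ there is an isomorphism
\[
H^{N-i}_W(Y,A;\pi_{N+j}Y)\ \cong\ H_i(W;\pi_j^S),
\]
where $W$ acts trivially on $\pi_j^S$.
\end{lem}

\begin{proof}
The subcomplex $A$ has no cells of dimension $\geq N-k-1$.
So for $0\leq p\leq k+1$ we have $C_{N-p}(Y)=C_{N-p}(Y,A)$, a finitely
generated free $\ZZ W$-module.
Its dual $P_p=\Hom(C_{N-p}(Y),\ZZ)$ is then a free right $\ZZ W$-module under
$(\vp w)(c)=\vp(wc)$.
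Since $Y$ has dimension $N$, and $H^{N-p}(Y;\ZZ)=0$ for $1\leq p\leq k$, the
coboundary maps give an exact sequence
\begin{equation}\label{eq res}
P_{k+1}\to P_k\to\dots\to P_0\to H^N(Y;\ZZ)\to 0 .
\end{equation}

Put $M=\pi_{N+j}Y$.
For a finitely generated free $\ZZ W$-module $C$, the natural map
\[
\Hom(C,\ZZ)\otimes_{\ZZ W}M\to\Hom_{\ZZ W}(C,M),\qquad
\vp\otimes m\mapsto\Bigl(c\mapsto\sum_{w\in W}\vp(w^{-1}c)\,wm\Bigr),
\]
is an isomorphism: for $C=\ZZ W$ both sides are $M$ and the map is the
identity.
Hence
\begin{equation}\label{eq tensor}
H^{N-i}_W(Y,A;M)\cong H_i(P_*\otimes_{\ZZ W}M)\qquad(0\leq i\leq k).
\end{equation}

Let $\ep(w)=\pm1$ be the degree of $w\colon Y\to Y$.
Since $j\leq N-2$, Freudenthal's theorem \cite[Corollary 4.24]{Hatcher} shows
that $M\cong\pi_j^S$ and that every element of $\pi_{N+j}S^N$ is a
suspension.
Composing a suspension with a self map of $S^N$ multiplies it by the degree
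of that map.
So $w$ acts as $\ep(w)$ on $M$, as it does on $H^N(Y;\ZZ)\cong\ZZ$.

Now multiply the action of each $w$ by $\ep(w)$, both on \eqref{eq res} and
on $M$.
(For complex linear spheres $\ep=1$ and nothing changes.)
The complex $P_*\otimes_{\ZZ W}M$ stays the same, $M$ becomes the trivial
module $\pi_j^S$, and \eqref{eq res} becomes the beginning of a free
resolution of the trivial module $\ZZ$.
By the definition of group homology, the right hand side of
\eqref{eq tensor} is $H_i(W;\pi_j^S)$.
\end{proof}

Let $F(Y,A)$ be the space of $W$-maps $Y\to Y$ which fix $A$ pointwise, based
at the identity.

\begin{cor}\label{cor stratum}
$|\pi_kF(Y,A)|\leq b_k(W)$.
\end{cor}

\begin{proof}
Consider the free pair
\[
(Z,B)=\bigl(Y\times D^k,\ A\times D^k\cup Y\times S^{k-1}\bigr),
\]
with $W$ acting trivially on $D^k$.
By adjunction, $\pi_kF(Y,A)$ is the set of $W$-homotopy classes rel $B$ of
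$W$-maps $Z\to Y$ extending the projection $B\to Y$.
The complex $C_*(Z,B)$ is $C_*(Y,A)$ shifted up by $k$, so Lemma
\ref{lem count} gives
\[
|\pi_kF(Y,A)|\ \leq\ \prod_{q\geq 2}\bigl|H_W^{q-k}(Y,A;\pi_qY)\bigr| .
\]
The group in the $q$th factor vanishes if $q<N$, since then $\pi_qY=0$.
It also vanishes if $q>N+k$, since $\dim Y=N$.
In the remaining factors $q=N+k-i$ with $0\leq i\leq k$, and the group is
$H_i(W;\pi^S_{k-i})$ by Lemma \ref{lem key}.
\end{proof}

\section{The main result}\label{sec main}

For a $G$-complex $X$ and $K\leq G$, let $X^{>K}$ be the union of the fixed
subcomplexes $X^H$ over all subgroups $H$ properly containing $K$.
We prove a bound for a single $G$-complex, and then apply it to joins.

\begin{thm}\label{thm general}
Let $k\geq 1$ and let $X$ be a $G$-complex.
Suppose that for every isotropy group $K$ of $X$,
\begin{itemize}
\item[(a)] $X^K$ is homotopy equivalent to a sphere of dimension $\dim X^K$,
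and
\item[(b)] $\dim X^K-\dim X^{>K}\geq k+3$.
\end{itemize}
Then $|\pi_k\aut_G(X)|\leq\prod_{(K)}b_k(N_GK/K)$, the product being taken
over the conjugacy classes of isotropy groups of $X$.
\end{thm}

A linear sphere has an equivariant triangulation \cite{Illman}, and
$S(V)^H=S(V^H)$.
So the next proposition applies to $S(V)$, and reduces Theorem \ref{thm main}
to Theorem \ref{thm general}.
It also recovers the version for non-linear spheres
\cite[Theorem 7.1]{Lib16}, without the orientation hypothesis made there.

\begin{prop}\label{prop joins}
Let $G$ act simplicially on a finite simplicial complex $L$, with every $L^H$
empty or homeomorphic to a sphere.
If $n\geq k+3$, then $X=L^{*n}$ is a $G$-complex satisfying \textup{(a)} and
\textup{(b)}.
\end{prop}

\begin{proof}
After barycentric subdivision of $L$, an element which preserves a simplex
fixes it pointwise.
The join inherits this property, so $X$ is a $G$-complex.
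Put $r(H)=\dim L^H+1$.
Then $X^H=(L^H)^{*n}$ is a sphere of dimension $nr(H)-1$, empty if $r(H)=0$.
This gives (a).

Let $K$ be an isotropy group of $X$, so that $r(K)\geq 1$.
If $H$ properly contains $K$, then $X^H\neq X^K$, and so $L^H\subsetneq L^K$.
A sphere is not homeomorphic to a proper subspace of itself, hence
$r(H)\leq r(K)-1$.
Therefore $\dim X^{>K}\leq n(r(K)-1)-1=\dim X^K-n$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm general}]
Choose representatives $K_1,\dots,K_m$ of the conjugacy classes of isotropy
groups, with $|K_1|\geq\dots\geq|K_m|$.
Let $X_s$ be the set of points whose isotropy group is conjugate to one of
$K_1,\dots,K_s$.
By the choice of ordering $X_s=\bigcup_{t\leq s}G\cdot X^{K_t}$, so $X_s$ is
an invariant subcomplex.
Let $E_s=\map_G(X_s,X)$ be the space of $G$-maps, based at the inclusion.
Then $E_0$ is a point, and $\pi_kE_m=\pi_k\aut_G(X)$ because $\aut_G(X)$ is a
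union of path components of $E_m$.

Fix $1\leq s\leq m$, and put $K=K_s$, $W=N_GK/K$, $Y=X^K$ and $A=X^{>K}$.
The points of $Y\setminus A$ are exactly those with isotropy group $K$.
This has three consequences: $(Y,A)$ is a free pair for $W$, we have
$Y\cap X_{s-1}=A$, and the action map
\[
G\times_{N_GK}(Y\setminus A)\to X_s\setminus X_{s-1}
\]
is a bijection.
By compactness, $X_s$ is therefore obtained from $X_{s-1}$ by attaching
$G\times_{N_GK}Y$ along $G\times_{N_GK}A$.
So a $G$-map $X_s\to X$ which extends the inclusion of $X_{s-1}$ is the same
thing as an $N_GK$-map $Y\to X$ which extends the inclusion of $A$.
Any such map takes its values in $X^K=Y$.

The restriction $E_s\to E_{s-1}$ is a fibration, since $X_{s-1}\subseteq X_s$
is a $G$-cofibration, and we have just shown that its fibre over the
basepoint is $F(Y,A)$.
As $k\geq 1$, we get an exact sequence of groups
\[
\pi_kF(Y,A)\to\pi_kE_s\to\pi_kE_{s-1}.
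\]
By (a) and (b) the pair $(Y,A)$ satisfies \eqref{eq gap}, so Corollary
\ref{cor stratum} gives
\[
|\pi_kE_s|\ \leq\ b_k(N_GK_s/K_s)\cdot|\pi_kE_{s-1}| .
\]
The theorem follows by induction on $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
J.~C. Becker and R.~E. Schultz,
\emph{Equivariant function spaces and stable homotopy theory I},
Comment. Math. Helv. \textbf{49} (1974).

\bibitem{Brown}
K.~S. Brown,
\emph{Cohomology of groups},
Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{tD}
T. tom Dieck,
\emph{Transformation groups},
de Gruyter Studies in Mathematics 8, de Gruyter, 1987.

\bibitem{Hatcher}
A. Hatcher,
\emph{Algebraic topology},
Cambridge University Press, 2002.

\bibitem{Hauschild}
H. Hauschild,
\emph{\"Aquivariante Homotopie I},
Arch. Math. (Basel) \textbf{29} (1977).

\bibitem{Illman}
S. Illman,
\emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite
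group},
Math. Ann. \textbf{233} (1978), 199--220.

\bibitem{Klaus}
M. Klaus,
\emph{Constructing free actions of $p$-groups on products of spheres},
Algebr. Geom. Topol. \textbf{11} (2011); arXiv:1011.1274.

\bibitem{Lib16}
A. Libman,
\emph{On the homotopy groups of the self-equivalences of linear spheres},
Proc. Edinb. Math. Soc. \textbf{59} (2016), 445--462.
Numbering as in arXiv:1301.2511.

\bibitem{Lib19}
A. Libman,
\emph{Stabilization of the homotopy groups of the self equivalences of linear
spheres},
arXiv:1903.12550.

\bibitem{Schultz}
R. Schultz,
\emph{Homotopy decompositions of equivariant function spaces II},
Math. Z. \textbf{132} (1973).

\bibitem{Serre}
J.-P. Serre,
\emph{Homologie singuli\`ere des espaces fibr\'es. Applications},
Ann. of Math. (2) \textbf{54} (1951), 425--505.

\bibitem{UY}
\"O. \"Unl\"u and E. Yal\c{c}\i n,
\emph{Constructing homologically trivial actions on products of spheres},
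Indiana Univ. Math. J. \textbf{62} (2013); arXiv:1203.5882.

\end{thebibliography}

\end{document}
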